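\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{informal}{Informal Version of Theorem}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{algo}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\flows}{\mathcal{F}}
\newcommand{\routes}{\mathcal{P}}
\newcommand{\edges}{\mathcal{E}}
\newcommand{\vertices}{\mathcal{V}}
\newcommand{\graph}{\mathcal{G}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\Mmax}{M_{\max}}
\newcommand{\sedge}{\sigma_{\mathrm{edge}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
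\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\adaweight}{\textsc{AdaWeight}}
\newcommand{\adalight}{\textsc{AdaLight}}
\newcommand{\ppm}{\textsc{PushPullMatch}}
\DeclareMathOperator{\gap}{Gap}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A Short Route to Equilibrium]{A Short Route to Equilibrium:\\
Adaptive Exponential Weights via a Cubic Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vu, Antonakopoulos and Mertikopoulos introduced a parameter-free method for nonatomic routing games whose equilibrium gap is $\bigoh(1/T^2)$ in static networks and $\bigoh(1/\sqrt T)$ in stochastic ones, with polylogarithmic dependence on the number of paths.
We give a short, elementary proof of this guarantee, for the same method and with smaller leading constants.
The main step is to telescope the cube of the inverse learning rate.
This replaces the summation lemma, the surrogate learning rate and the crossing time of the original analysis by the maximization of one cubic polynomial.
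The same argument covers the implementation of the method whose cost per epoch is linear in the size of the network.
The printed statement needs three corrections, concerning sampling, the noise level and a factor of two; we show by examples that each is necessary.
\end{abstract}

\maketitle

%======================================================================
\section{Introduction}

A navigation service must spread its users over a road network whose travel times it does not know and which change at random from one period to the next.
In each epoch it proposes a traffic assignment, records the resulting delays and revises the proposal.
Its aim is a Wardrop equilibrium of the mean costs, at which no user can expect to gain by changing route.

Vu, Antonakopoulos and Mertikopoulos \cite{VAM22} asked for a procedure that does this at the best rate in the number of epochs $T$ with or without noise, that scales to networks with an exponentially large number of paths $P$, and that needs no tuning.
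Their answer is the \adaweight\ algorithm, together with an edge-based implementation called \adalight.
The algorithm takes a few lines to state, but its analysis takes several pages.
Our purpose is to shorten the analysis.

\subsection*{Related work}

Convergence of no-regret routing to equilibrium was established by Blum, Even-Dar and Ligett \cite{BEL06}.
\adaweight\ first appeared in \cite{VAM21}.
It combines dual extrapolation \cite{Nes07} with the averaging and step-size rules of \textsc{UniXGrad} \cite{KLBC19}, and it was extended to general regularizers in \cite{AVCLM22}.
These are the works closest to ours.
In the analysis of \cite{VAM22}, which builds on \cite{KLBC19}, one truncates the observed cost differences, defines a surrogate learning rate from the truncated values, applies a summation lemma several times, and splits the horizon where the surrogate crosses a threshold.

Two of our three steps are standard.
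The reduction from the last iterate to a weighted regret is due to Cutkosky \cite{Cut19}; Joulani et al.\ \cite{JRGS20} and Yan et al.\ \cite{YZZ25} developed it into simple accounts of acceleration for other algorithms.
Our regret bound is a version of the usual one for optimistic regularized leaders \cite{RS13,MY16}, with the negative term retained as in \cite{RS13}.
The nearest antecedent of the remaining step is the work of Rodomanov et al.\ \cite{RKWAC24}.
They advance the index of the step-size coefficient at a cost governed by the diameter, a device that we borrow, and they bound the growth of this coefficient by telescoping one of its powers.
Their methods are Euclidean and use a different step-size rule, designed for that analysis.
The recent results of \cite{CRSN26} on Euclidean extra-gradient methods and of \cite{LZH26} on deterministic unconstrained problems likewise concern other algorithms.

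\subsection*{Our contributions}

We leave the algorithm as it is and ask:
\begin{center}
\itshape
Can its learning rate be controlled directly, by one inequality\\
that holds at every epoch, with or without noise?
\end{center}
It can.
The regret is at most linear in the inverse learning rate $\lambda$, minus a stability term.
We observe that, up to noise, this stability term dominates $\lambda^3$.
To our knowledge, this way of analyzing the method is new; Table~\ref{tab:compare} lists what it removes.
Beyond calculus, the proof uses only the inequalities of Jensen, Cauchy--Schwarz and Pinsker.

\begin{informal}
With noise level $\sigma$, the expected equilibrium gap of \adaweight\ after $T$ epochs is $\bigoh\big(\sigma\log P/\sqrt T+(\log P)^{3/2}/T^2\big)$.
\end{informal}

\begin{informal}
\adalight\ has the same guarantee, and each of its epochs takes time and memory linear in the size of the network.
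\end{informal}

These are Theorems~3 and~4 of \cite{VAM22}.
Taken literally, the first of those theorems is false, and we correct it in three places.
\begin{enumerate}
\item
The state of the network must be drawn afresh after the recommendation has been computed.
The learning model and the proof in \cite{VAM22} assume this, but the pseudocode reuses the state of the test query.
\item
The noise level must be measured on paths, as it is in that proof, and not on single edges, as it is in the definition.
\item
One additive constant must be doubled.
\end{enumerate}
Appendix~\ref{app:examples} gives a counterexample for each point.
The proofs of the theorems do not depend on that appendix.

\begin{table}[ht]
\small\centering
\begin{tabular}{lll}
\toprule
Task & Proof in \cite{VAM22} & This paper\\
\midrule
Bound the regret & auxiliary iterate, Fenchel coupling, & one inequality, used twice\\
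 & three-point identity & \\
Sum the adaptive steps & summation lemma, used repeatedly & telescoping\\
Isolate the noise & truncation, surrogate learning rate & triangle inequality\\
Absorb the curvature & split at a crossing time & maximize a cubic\\
\bottomrule
\end{tabular}
\medskip
\caption{The ingredients of the two proofs.}
\label{tab:compare}
\end{table}

\subsection*{Paper outline}

Section~\ref{sec:setup} describes the model.
Section~\ref{sec:adaweight} states and proves the guarantee for \adaweight, and Section~\ref{sec:adalight} transfers it to \adalight.

%======================================================================
\section{Problem setup}
\label{sec:setup}

\subsection{The game}

The network is a directed multigraph $(\vertices,\edges)$ with $N$ distinct origin--destination pairs $(O^i,D^i)$.
Pair $i$ sends a demand $M^i>0$ along the set $\routes^i$ of $O^i$--$D^i$ paths of an acyclic subgraph $\graph^i$.
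We discard the vertices and edges of $\graph^i$ that lie on no such path.
Let $\routes=\bigcup_i\routes^i$, $P=|\routes|$, $M=\sum_iM^i$ and $\Mmax=\max_iM^i$.
Let $K$ be the largest number of edges in a path, and $G$ the total number of vertices and edges of the $\graph^i$, summed over $i$.
The feasible flows and their edge loads are
\[
\flows=\Big\{f\in\R_+^{\routes}:\sum_{p\in\routes^i}f_p=M^i\text{ for all }i\Big\},
\qquad
\ell_e(f)=\sum_{p\ni e}f_p .
\]
In state $\omega\sim\prob$, an edge $e$ with load $x$ has cost $c_e(x;\omega)\ge0$.
As in \cite{VAM22}, we assume the following throughout.

\begin{assumption}
The costs are measurable in $\omega$.
For some $H,L>0$ and almost every $\omega$, each $c_e(\cdot\,;\omega)$ is non-decreasing, at most $H$ and $L$-Lipschitz on $[0,M]$.
\end{assumption}

We write $c(f;\omega)=(c_e(\ell_e(f);\omega))_{e\in\edges}$ and $\bar c(f)=\ex[c(f;\omega)]$.
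An edge vector $y\in\R^\edges$ acts on flows through its path sums: $y_p=\sum_{e\in p}y_e$ and $\inner{y}{f}=\sum_py_pf_p$.
The two algorithms measure edge vectors by slightly different seminorms,
\begin{equation}
\label{eq:norms}
\norm{y}=\max_{p\in\routes}\Big|\sum_{e\in p}y_e\Big|\quad(\adaweight),
\qquad
\norm{y}=\max_{p\in\routes}\sum_{e\in p}|y_e|\quad(\adalight).
\end{equation}
Until the end of Section~\ref{sec:adaweight}, $\norm{\cdot}$ denotes either one.
Both satisfy $\norm{y}\le K\max_e|y_e|$.
Since $|\ell_e(f)-\ell_e(f')|\le\norm{f-f'}_1$, we have for all $f,f'\in\flows$
\begin{equation}
\label{eq:smooth}
|\inner{y}{f-f'}|\le\norm{y}\,\norm{f-f'}_1,
\qquad
\norm{\bar c(f)-\bar c(f')}\le\beta\norm{f-f'}_1,
\qquad \beta:=KL .
\end{equation}

\subsection{Regimes of uncertainty}

The noise level is
\[
\sigma=\esssup_\omega\,\max_{f\in\flows}\,\norm{c(f;\omega)-\bar c(f)} .
\]
If $\sedge$ denotes the same quantity with $\max_e|y_e|$ in place of $\norm{y}$, then $\sigma\le K\sedge$.
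The network is \emph{static} if $\sigma=0$ and \emph{stochastic} otherwise.

\subsection{Notions of equilibrium}

The mean potential of Beckmann, McGuire and Winsten \cite{BMW56} is
\[
\Phi(f)=\sum_{e\in\edges}\int_0^{\ell_e(f)}\ex[c_e(x;\omega)]\,dx .
\]
Its integrands are continuous and non-decreasing, so $\Phi$ is convex and $\partial\Phi/\partial f_p=\bar c_p(f)$.
Its minimizers over $\flows$ are therefore the flows that use only paths of least mean cost, that is, the mean equilibria.
Fix a minimizer $f^*$.
If $f_T$ is the flow routed in epoch $T$, the equilibrium gap is $\gap(T)=\Phi(f_T)-\Phi(f^*)$.

\subsection{Sequence of events}
\label{sec:events}

In epoch $t$ the learner first queries a test flow $\tilde f_t$ and observes $\tilde C_t=c(\tilde f_t;\tilde\omega_t)$.
It then routes a flow $f_t$ and observes $C_t=c(f_t;\omega_t)$.
Both states have law $\prob$, and $\omega_t$ is independent of all that was observed before $f_t$ was chosen.
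No other independence is needed; for instance, $\tilde\omega_t=\omega_{t-1}$ is allowed.

%======================================================================
\section{\adaweight: A direct analysis of the adaptive rate}
\label{sec:adaweight}

\subsection{The algorithm and its guarantee}

Let $a_t=1+\dots+t=t(t+1)/2$, and define the logit map by $\Lambda_p(y)=M^ie^{y_p}/\sum_{q\in\routes^i}e^{y_q}$ for $p\in\routes^i$.
The following is Algorithm~3 of \cite{VAM22} with the weights $\alpha^t=t$ prescribed there, written in terms of the inverse learning rate $\lambda_t$.

\begin{algo}[\adaweight]
\label{alg:ada}
Start from $w_1=0$, $r_1=0$ and $\lambda_1=1$. For $t=1,2,\dots$:
\begin{enumerate}
\item \emph{Test.}
Set $\tilde z_t=\Lambda(w_t/\lambda_t)$ and $\tilde f_t=(r_t+t\tilde z_t)/a_t$.
Observe $\tilde C_t$ and set $\tilde w_t=w_t-t\tilde C_t$.
\item \emph{Recommend.}
Set $z_t=\Lambda(\tilde w_t/\lambda_t)$ and $f_t=(r_t+tz_t)/a_t$.
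Route $f_t$ and observe $C_t$.
\item \emph{Update.}
Set $w_{t+1}=w_t-tC_t$, $r_{t+1}=r_t+tz_t$ and $\lambda_{t+1}=\big(\lambda_t^2+t^2\norm{C_t-\tilde C_t}^2\big)^{1/2}$.
\end{enumerate}
\end{algo}

\begin{theorem}
\label{thm:main}
Let $B=M\log(P\Mmax/M)$ and $Q=B+5M$.
With either seminorm in \eqref{eq:norms}, Algorithm~\ref{alg:ada} satisfies, for every $T\ge1$,
\begin{equation}
\label{eq:main}
\ex[\gap(T)]\le\frac{4Q\sigma}{\sqrt T}+\frac{4\beta\sqrt M\,Q^{3/2}+2B}{T^2}.
\end{equation}
In a static network the bound holds almost surely, without the expectation.
\end{theorem}

\begin{remark}
With $A=N\Mmax[2\log(P\Mmax/M)+13]$, the bound printed in \cite[Theorem~3]{VAM22} is
\begin{equation}
\label{eq:printed}
\frac{2\sqrt2\,A\sigma}{\sqrt T}+\frac{16\beta\sqrt{N\Mmax}\,A^{3/2}+B}{T^2}.
\end{equation}
Since $M\le N\Mmax$ and $Q\le A/2$, Theorem~\ref{thm:main} gives \eqref{eq:printed} with $2\sqrt2$ lowered to $2$, with $16$ lowered to $\sqrt2$, and with $2B$ in place of $B$.
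The coefficient $2$ of $B$ is sharp (Appendix~\ref{app:factor}).
As $A\ge2B$ and $A\ge13N\Mmax$, the slack absorbs the extra $B$ whenever $\beta N\Mmax\ge1/100$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $T$ and put
\[
d_t=t(C_t-\tilde C_t),\qquad
\delta_t=\norm{z_t-\tilde z_t}_1,\qquad
\lambda=\lambda_{T+1},\qquad
S=\sum_{t=1}^T\lambda_{t+1}\delta_t^2 ,
\]
so that $\lambda_{t+1}^2-\lambda_t^2=\norm{d_t}^2$.

\subsubsection{Sketch of proof}

The regret is at most about $Q\lambda-S/(2M)$.
Without noise, smoothness bounds the increments of $\lambda_t^2$ by a multiple of $\beta^2\delta_t^2$.
Multiplying by $\lambda_{t+1}$ turns one side into the increments of $\lambda_t^3$ and the other into the terms of $S$.
The regret is thus at most about $Q\lambda-\lambda^3/(M\beta^2)$, up to constant factors, and this is $\bigoh(\beta\sqrt MQ^{3/2})$ whatever $\lambda$ is.
Noise only adds $\bigoh(\sigma T^{3/2})$ to $\lambda$.

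\subsubsection{Proof with details}

Let $h(f)=\sum_i\sum_{p\in\routes^i}f_p\log(|\routes^i|f_p/M^i)$.
By Jensen's inequality, $0\le h\le\sum_iM^i\log|\routes^i|\le B$ on $\flows$.
If $\theta>0$ and $z=\Lambda(y/\theta)$, then
\begin{equation}
\label{eq:gibbs}
\theta h(f)-\inner{y}{f}\ \ge\ \theta h(z)-\inner{y}{z}+\frac{\theta}{2M}\norm{f-z}_1^2
\qquad\text{for all }f\in\flows .
\end{equation}
Indeed, $y_p-\theta\log z_p$ is constant on each $\routes^i$, so the left side exceeds its value at $z$ by exactly $\theta\sum_pf_p\log(f_p/z_p)$.
Pinsker's inequality bounds the part of this sum over $\routes^i$ from below by $\big(\sum_{p\in\routes^i}|f_p-z_p|\big)^2/(2M^i)$, and Cauchy--Schwarz over $i$ gives \eqref{eq:gibbs}.

\begin{lemma}[Regret]
\label{lem:regret}
$\displaystyle\sum_{t=1}^Tt\inner{C_t}{z_t-f^*}\le B+Q(\lambda-1)-\frac{S}{2M}$.
\end{lemma}

\begin{proof}
Let $m_t=\min_{f\in\flows}\{\lambda_th(f)-\inner{w_t}{f}\}$; by \eqref{eq:gibbs} the minimum is attained at $\tilde z_t$.
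Put $\rho_t=\norm{\tilde z_{t+1}-z_t}_1$.
Use $h\ge0$ and $w_{t+1}=\tilde w_t-d_t$, then \eqref{eq:gibbs} at $z_t$, and finally \eqref{eq:gibbs} at $\tilde z_t$:
\begin{align*}
m_{t+1}
&\ge\lambda_th(\tilde z_{t+1})-\inner{\tilde w_t}{\tilde z_{t+1}}+\inner{d_t}{\tilde z_{t+1}}\\
&\ge\lambda_th(z_t)-\inner{\tilde w_t}{z_t}+\inner{d_t}{\tilde z_{t+1}}+\tfrac{\lambda_t}{2M}\rho_t^2\\
&=\lambda_th(z_t)-\inner{w_t}{z_t}+t\inner{C_t}{z_t}+\inner{d_t}{\tilde z_{t+1}-z_t}+\tfrac{\lambda_t}{2M}\rho_t^2\\
&\ge m_t+t\inner{C_t}{z_t}-\norm{d_t}\rho_t+\tfrac{\lambda_t}{2M}(\delta_t^2+\rho_t^2).
\end{align*}
Since $\delta_t,\rho_t\le2M$, replacing $\lambda_t$ by $\lambda_{t+1}$ in the last line costs at most $4M(\lambda_{t+1}-\lambda_t)$.
Moreover,
\[
\norm{d_t}\rho_t-\frac{\lambda_{t+1}}{2M}\rho_t^2
\le\frac{M\norm{d_t}^2}{2\lambda_{t+1}}
=\frac{M(\lambda_{t+1}^2-\lambda_t^2)}{2\lambda_{t+1}}
\le M(\lambda_{t+1}-\lambda_t).
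\]
Hence $t\inner{C_t}{z_t}\le m_{t+1}-m_t+5M(\lambda_{t+1}-\lambda_t)-\lambda_{t+1}\delta_t^2/(2M)$.
Sum over $t$, and use $m_1=0$ and $m_{T+1}\le\lambda B+\sum_tt\inner{C_t}{f^*}$.
\end{proof}

\begin{lemma}[Cubic inequality]
\label{lem:cubic}
Let $u=(12\beta^2S)^{1/3}$ and $\nu=2\sigma\sqrt T\,(T+1)$.
Then $\lambda\le1+u+\nu$ almost surely.
\end{lemma}

\begin{proof}
We have $f_t-\tilde f_t=\frac{2}{t+1}(z_t-\tilde z_t)$, so \eqref{eq:smooth} and the triangle inequality give $\norm{d_t}\le2\beta\delta_t+2\sigma t$.
For $0\le x\le y$ we have $y^3-x^3=\int_x^y3s^2\,ds\le\frac32y(y^2-x^2)$.
Therefore
\[
\lambda_{t+1}^3-\lambda_t^3
\le\tfrac32\lambda_{t+1}\norm{d_t}^2
\le12\beta^2\lambda_{t+1}\delta_t^2+12\sigma^2t^2\lambda .
\]
Summing, and using $12\sum_{t\le T}t^2\le4T(T+1)^2$, we get $\lambda^3\le1+u^3+\nu^2\lambda$.
So either $\lambda\le\nu$, or $(\lambda-\nu)^3\le\lambda(\lambda^2-\nu^2)\le(1+u)^3$.
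\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two lemmas give, almost surely,
\begin{equation}
\label{eq:pathwise}
\sum_{t=1}^Tt\inner{C_t}{z_t-f^*}
\le B+Q\nu+Qu-\frac{u^3}{24M\beta^2}
\le B+Q\nu+2\beta\sqrt M\,Q^{3/2},
\end{equation}
because the cubic in $u\ge0$ is largest at $u=\beta\sqrt{8MQ}$, where it equals $\frac{4\sqrt2}{3}\beta\sqrt MQ^{3/2}$.

Next, $a_tf_t=a_{t-1}f_{t-1}+tz_t$, where $a_0=0$ and $f_0\in\flows$ is arbitrary.
By convexity of $\Phi$,
\begin{align*}
a_t\gap(t)-a_{t-1}\gap(t-1)
&=a_{t-1}[\Phi(f_t)-\Phi(f_{t-1})]+t[\Phi(f_t)-\Phi(f^*)]\\
&\le\inner{\bar c(f_t)}{a_{t-1}(f_t-f_{t-1})+t(f_t-f^*)}
=t\inner{\bar c(f_t)}{z_t-f^*}.
\end{align*}
Since $f_t$ and $z_t$ are fixed before $\omega_t$ is drawn, the last expression has the same expectation as $t\inner{C_t}{z_t-f^*}$; in a static network the two are equal almost surely.
Sum over $t$, apply \eqref{eq:pathwise} and divide by $a_T$.
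As $\nu/a_T=4\sigma/\sqrt T$ and $a_T\ge T^2/2$, this is \eqref{eq:main}.
\end{proof}

%======================================================================
\section{\adalight: The same guarantee in linear time}
\label{sec:adalight}

The construction in this section is that of \cite{VAM22}, which extends weight pushing \cite{TW03}.
We include its verification to keep the paper self-contained.

\subsection{Local flows}

Fix a pair $i$.
A \emph{local flow} $x$ gives, at each vertex $v\ne D^i$ of $\graph^i$, a probability distribution $(x_e)$ on the edges leaving $v$.
A walk from $O^i$ that follows these distributions ends at $D^i$, so $x$ induces the path flow $f_p=M^i\prod_{e\in p}x_e$.
The walk uses an edge $e$ leaving $v$ exactly when it visits $v$ and then chooses $e$.
The loads of pair $i$ under this flow therefore satisfy
\begin{equation}
\label{eq:loads}
\ell_e=x_e\mu_v\quad(e\text{ leaving }v),
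\qquad
\mu_{O^i}=M^i,
\qquad
\mu_v=\sum_{e\text{ entering }v}\ell_e\quad(v\ne O^i).
\end{equation}
This system has a unique solution, computed by one sweep in topological order.

\subsection{The algorithm}

In epoch $t$, the routine \ppm\ takes edge scores $y$ and, for each pair $i$, a vector $\mathsf r$ of anchor loads on $\graph^i$.
For each pair it makes three sweeps.
\begin{enumerate}
\item \emph{Push.}
Set $b_{D^i}=1$.
In reverse topological order, set $b_v=\sum_{e:v\to v'}\exp(y_e)\,b_{v'}$, and $\pi_e=\exp(y_e)\,b_{v'}/b_v$ for each edge $e:v\to v'$.
\item \emph{Pull.}
Compute the loads $\ell$ of the local flow $\pi$ from \eqref{eq:loads}.
Set $\mathsf r'=\mathsf r+t\ell$ and $\bar\ell=\mathsf r'/a_t$.
\item \emph{Match.}
Compute $\mu$ from $\bar\ell$ as in \eqref{eq:loads}, and set $x_e=\bar\ell_e/\mu_v$ for each $e$ leaving $v$.
\end{enumerate}

\begin{algo}[\adalight]
\label{alg:light}
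Start from $w_1=0$, $\mathsf r=0$ and $\lambda_1=1$.
In epoch $t$, call \ppm\ with $y=w_t/\lambda_t$ and query the resulting local flows to obtain $\tilde C_t$.
Call it again with $y=(w_t-t\tilde C_t)/\lambda_t$, route the resulting local flows to obtain $C_t$, and only then replace $\mathsf r$ by $\mathsf r'$.
Update $w_t$ and $\lambda_t$ as in Algorithm~\ref{alg:ada}, using the second seminorm in \eqref{eq:norms}.
\end{algo}

In \cite[Algorithm~5]{VAM22} the weight $t$ in the learning rate is printed without its square.
We treat this as a misprint, since the proof there identifies the two algorithms.

\subsection{Convergence and per-iteration complexity}

\begin{theorem}
\label{thm:light}
The path flows induced by the recommendations of \adalight\ satisfy the conclusions of Theorem~\ref{thm:main}.
Each epoch takes $\bigoh(G)$ arithmetic operations and memory, where $G\le N(|\vertices|+|\edges|)$.
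\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:ada} with the same seminorm and the same states.
Suppose that, at the start of epoch $t$, the two runs share $w_t$ and $\lambda_t$, and that $\mathsf r$ holds the loads of $r_t$ for each pair.
This is true for $t=1$.

In either call, $\prod_{e\in p}\pi_e=\exp(y_p)/b_{O^i}$ by telescoping.
These numbers sum to one over $\routes^i$, so $\pi$ induces $\Lambda(y)$.
Loads are linear in flows, so in the first call $\bar\ell$ holds the loads of $\tilde f_t$.
They are positive and conserve mass at each vertex, so $x$ is a local flow, and $\bar\ell$ solves \eqref{eq:loads} for $x$.
Thus $x$ and $\tilde f_t$ have the same loads and produce the same $\tilde C_t$.
In the same way, the second call reproduces the loads of $f_t$ and the costs $C_t$, and its $\mathsf r'$ holds the loads of $r_{t+1}$.
This completes the induction.
Since $\Phi$ depends only on loads, the two runs have equal gaps, and Theorem~\ref{thm:main} applies.

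An epoch consists of a bounded number of sweeps of each $\graph^i$.
This includes the seminorm, which is a longest-path computation in these acyclic graphs.
\end{proof}

%======================================================================
\appendix
\section{The three corrections are necessary}
\label{app:examples}

Each example has one origin--destination pair with unit demand.

\subsection{Reusing the test state}

If $\tilde\omega_t=\omega_t$, then $f_t$ depends on $\omega_t$, and $C_t$ need not be unbiased.
This difficulty is known for extra-gradient methods \cite{GBVVL19}.
Here it invalidates the bound itself.
The example forces the flow onto few links and then uses the sparsity argument familiar from Frank--Wolfe lower bounds \cite{Jag13}.

\begin{proposition}
For all large $n$ there is a network with $K=L=1$, $H=2$, $P=2n^6$ and $\sigma=\sedge\le8/n$ on which Algorithm~\ref{alg:ada}, run with i.i.d.\ states $\tilde\omega_t=\omega_t$, has $\ex[\gap(T)]\ge1/(200n^2)$ at $T=n^3$.
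\end{proposition}

For these parameters $(\log P)^{3/2}(\sigma/\sqrt T+1/T^2)=\bigoh(n^{-5/2}(\log n)^{3/2})$.
So the rate fails, even with a constant that depends on $N$, $M$, $K$, $L$ and $H$.

\begin{proof}
Take $P=2T^2$ parallel links and $\varepsilon=8/n$.
With probability $1/n$ the state $\omega$ is a uniformly random link, and otherwise it is $0$.
Let $c_p(x;\omega)=x+\varepsilon\one\{\omega\ne p\}$.
Then $\gap(T)=\frac12(\norm{f_T}_2^2-1/P)$.
The noise cancels in $d_t=t(f_t-\tilde f_t)$, so $\norm{d_t}\le2$ and $\lambda_t\le2n^{3/2}$ for $t\le T$.
Also $z_t=\Lambda(y_t/\lambda_t)$, where
\[
y_{t,p}=\tilde w_{t,p}+\varepsilon a_t
=\varepsilon\sum_{k\le t}k\one\{\omega_k=p\}-\sum_{k<t}kf_{k,p}-t\tilde f_{t,p}.
\]
Let $J$ be the set of links drawn up to time $T$.
Then $\ex|J|\le n^2$, and $y_{t,p}\le0$ for $p\notin J$ and $t\le T$.

Fix $t\in[T/2,T]$.
With probability at least $1-(1-1/n)^n-\binom T2/(n^2P)\ge1/2$, some link $p$ is drawn for the first time at an epoch $s\in(t-n,t]$.
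Before $s$, the algorithm treats $p$ exactly like the links outside $J$, of which there are at least $T^2$.
So $z_{j,p}\le1/T^2$ for $j<s$.
Since $k^2/a_k\le2$, it follows that $kf_{k,p}\le1/T+2n\one\{k\ge s\}$ for $k\le t$, and likewise $t\tilde f_{t,p}\le1/T+2n$.
Hence
\[
y_{t,p}\ge\varepsilon(T/2-n)-1-2n^2=2n^2-9\ge n^2 .
\]
On this event, $z_t$ puts mass at most $Pe^{-\sqrt n/2}\le1/2$ outside $J$.

Write $z(J)=\sum_{p\in J}z_p$.
We have shown that $\ex[z_t(J)]\ge1/4$ for $t\in[T/2,T]$.
These epochs carry at least half of the weight in $f_T$, so $\ex[f_T(J)]\ge1/8$.
By Cauchy--Schwarz, $1/64\le\ex|J|\cdot\ex\norm{f_T}_2^2$.
Thus $\ex[\gap(T)]\ge1/(128n^2)-1/(4n^6)$.
\end{proof}

\subsection{Measuring the noise on edges}

Take two edge-disjoint paths of $K$ edges each, with costs that do not depend on the load, and let $L=1/K$.
Every edge of the first path costs $1$.
Every edge of the second costs $\omega$, which is $0$ or $4$ with equal probability.
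If $\tilde\omega_1=0$, then $f_1$ sends at least half of the demand along the second path, whose mean cost is larger by $K$.
So $\ex[\gap(1)]\ge K/4$.
But $\beta=1$ and $\sedge=2$, so \eqref{eq:printed} with $\sedge$ in place of $\sigma$ does not depend on $K$, and it fails for large $K$.

\subsection{The additive constant}
\label{app:factor}

Take two parallel links with constant costs $0$ and $\Delta=T^{-3/2}$.
Then $\sigma=0$, $B=\log2$, $\lambda_t=1$ for all $t$, and $\beta$ may be taken arbitrarily small.
The flow $z_t$ puts mass $1/(1+e^{\Delta a_t})$ on the second link, so
\[
a_T\gap(T)=\sum_{t=1}^T\frac{\Delta(a_t-a_{t-1})}{1+e^{\Delta a_t}}
\ \longrightarrow\ \int_0^\infty\frac{dx}{1+e^x}=B
\qquad(T\to\infty).
\]
Indeed, this is a Riemann sum of a decreasing integrable function, with mesh $T^{-1/2}$, over an interval of length $\Delta a_T\to\infty$.
Thus $T^2\gap(T)\to2B$, and the term $2B$ in \eqref{eq:main} cannot be replaced by a smaller multiple of $B$.

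%======================================================================
\end{document}
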